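\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Determinacy and unique positive extension]{Determinacy and unique positive extension in the multivariate moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Stochel and Szafraniec \cite{SS}, a sequence $(\gamma_{m,n})_{m,n\ge0}$ is a complex moment sequence exactly when it has a positive definite extension to the lattice points of the half-plane $m+n\ge 0$. Cicho\'n, Stochel and Szafraniec \cite{CSS} asked whether a sequence with only one such extension has only one representing measure. We prove that it does.

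The proof works on $\R^d$ for every $d\ge2$, and also with prescribed support. It shows that, if no representing measure has an atom at the origin, the representing measures and the positive extensions form affinely homeomorphic convex sets.

As consequences we obtain a criterion for determinacy in terms of sums of squares, and a density theorem in $L^s$. For moment sequences of $2\times2$ matrices the question has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{moment functional} is a linear functional on $A=\R[x_1,\dots,x_d]$ which is given by integration against a positive measure on $\R^d$. It is \textit{determinate} if there is only one such measure. For $d=1$ both notions are well understood. A functional is a moment functional as soon as it is nonnegative on squares, and if it is indeterminate then every real number is an atom of some representing measure \cite[Theorem 2.13]{ST}. Neither statement survives for $d\ge 2$. For the first, see \cite{BCJ,S1}. The second fails because all representing measures may be confined to one line.

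The first statement can be repaired by passing to a larger algebra of functions. Stochel and Szafraniec \cite{SS} did this for $\R^2=\C$ by adjoining $z/\bar z$ and $\bar z/z$. In terms of sequences, they proved that $\gamma=(\gamma_{m,n})_{m,n\ge0}$ has the form $\gamma_{m,n}=\int z^m\bar z^n\,d\mu$ iff it extends to a positive definite sequence $\Gamma$ on
$$\mathfrak N_+=\{(m,n)\in\mathbb Z^2\mid m+n\ge0\}.$$
Positive definite means that $\sum\lambda_{m,n}\bar\lambda_{p,q}\Gamma_{m+q,n+p}\ge0$ for all finitely supported $\lambda\colon\mathfrak N_+\to\C$. Schm\"udgen \cite{S3} extended this to all dimensions. Putinar and Vasilescu \cite{PV} gave a different solution, adjoining $1/(1+|x|^2)$.

Cicho\'n, Stochel and Szafraniec \cite{CSS} studied whether the extensions to $\mathfrak N_+$ also detect determinacy. They showed that the extension is unique if $\gamma$ is determinate and its measure has no atom at $0$, and they posed the converse as an open problem: \textit{if $\gamma$ has exactly one positive definite extension to $\mathfrak N_+$, is $\gamma$ determinate?} They proved this when $\gamma$ has a representing measure on an algebraic curve which meets each line through $0$ at most once. We know of no later progress. In this paper we answer the question affirmatively, with no assumption on the support and in every dimension $d\ge2$.

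We fix $d\ge 2$ and some notation. A \textit{measure} is a positive Borel measure for which all polynomials are integrable, and a \textit{signed measure} is a difference of two measures. Let $X=\R^d\setminus\{0\}$, and let $B$ be the $\R$-algebra of functions on $X$ generated by $A$ and
$$u_{ij}=\frac{x_ix_j}{|x|^2},\qquad 1\le i,j\le d.$$
Let $\PP$ be the compact set of orthogonal projections of rank one on $\R^d$, and put
$$Y=\{(x,u)\in\R^d\times\PP\mid ux=x\},\qquad \pi\colon Y\to\R^d,\quad \pi(x,u)=x.$$
The map $x\mapsto (x,(u_{ij}(x)))$ identifies $X$ with a dense subset of $Y$, with complement $E=\{0\}\times\PP$. Each $f\in B$ therefore has a unique continuous extension to $Y$. It is a polynomial in $x$ and $u$, and we denote it by $f$ again. We write $\sum B^2$ for the set of sums of squares in $B$, and call a linear functional on $B$ \textit{positive} if it is nonnegative on $\sum B^2$. The existence results above rest on the following theorem, which is \cite[Proposition 6]{SS} for $d=2$ and is proved in \cite{S3} for general $d$.

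\begin{thm}[Stochel--Szafraniec, Schm\"udgen]\label{known}
For every positive functional $\Lambda$ on $B$ there is a measure $\tau$ on $Y$ such that $\Lambda(f)=\int f\,d\tau$ for all $f\in B$.
\end{thm}

For a moment functional $L$ on $A$, let $\V(L)$ be its set of representing measures and $\E(L)$ its set of positive extensions to $B$. We compare the following conditions.

\medskip

D0: No $\mu\in\V(L)$ has an atom at $0$.

\medskip

D1: $L$ is determinate and satisfies D0.

\medskip

D2: $\E(L)$ has exactly one element.

\medskip

D3: There are $w\in B$, nonconstant on $E$, and an integer $N\ge0$, such that all elements of $\E(L)$ agree at $w$ and on the ideal $|x|^{2N}B$.

\medskip

D4: For all $f\in B$ and $\epsilon>0$ there are $p,q\in A$ with $f-p\in\sum B^2$, $q-f\in\sum B^2$ and $L(q-p)<\epsilon$.

\begin{thm}\label{main}
For every moment functional $L$, the conditions D1, D2, D3 and D4 are equivalent.
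\end{thm}

The implication D2 $\Rightarrow$ D1 for $d=2$ is the solution of the problem in \cite{CSS}.

\begin{crl}\label{complex}
For a complex moment sequence $\gamma$ the following are equivalent:
\begin{itemize}
\item[(1)] $\gamma$ is determinate, and its representing measure has no atom at $0$.
\item[(2)] $\gamma$ has exactly one positive definite extension to $\mathfrak N_+$.
\item[(3)] There are $k\ge1$ and $N\ge0$ such that all positive definite extensions of $\gamma$ to $\mathfrak N_+$ agree at $(k,-k)$ and at every $(m,n)$ with $m+n\ge 2N$.
\end{itemize}
\end{crl}

\begin{proof}
Put $z=x_1+ix_2$. Since $z/\bar z=u_{11}-u_{22}+2iu_{12}$ and $u_{11}+u_{22}=1$, the functions $z^m\bar z^n$, $(m,n)\in\mathfrak N_+$, form a basis of $B\otimes\C$. Let $L$ be the moment functional with $L(z^m\bar z^n)=\gamma_{m,n}$, where functionals are extended $\C$-linearly. The formula $\Gamma_{m,n}=\Lambda(z^m\bar z^n)$ identifies $\E(L)$ with the set of positive definite extensions of $\gamma$. So (1) is D1 and (2) is D2. Clearly (2) implies (3), and (3) implies D3 with $w=\operatorname{Re}\big((z/\bar z)^k\big)$. Now apply Theorem \ref{main}.
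\end{proof}

There is a corresponding statement in the indeterminate case. For a measure $\mu$ without an atom at $0$, define $\Lambda_\mu(f)=\int_X f\,d\mu$ for $f\in B$. The integral exists because $|u_{ij}|\le1$. We give $\V(L)$ the topology of weak convergence and $\E(L)$ the topology of pointwise convergence.

\begin{thm}\label{homeo}
Suppose $L$ satisfies D0.
\begin{itemize}
\item[(1)] If $\mu_1,\mu_2\in\V(L)$ and $\Lambda_{\mu_1}=\Lambda_{\mu_2}$ on $|x|^{2N}B$ for some $N\ge 0$, then $\mu_1=\mu_2$.
\item[(2)] The map $\mu\mapsto\Lambda_\mu$ is an affine homeomorphism of $\V(L)$ onto $\E(L)$.
\end{itemize}
\end{thm}

\begin{rem}\label{rk} \

(1) $\E(L)$ is nonempty, and D3 implies D0.

\begin{proof}
For $\mu\in\V(L)$ and $u\in\PP$, the functional
$$f\mapsto\int_Xf\,d\mu+\mu(\{0\})f(0,u)$$
lies in $\E(L)$. If $\mu(\{0\})>0$ and $w$ is nonconstant on $E$, its value at $w$ depends on $u$.
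\end{proof}

(2) If D0 holds, then every $\Lambda\in\E(L)$ equals $\Lambda_\mu$ for some $\mu\in\V(L)$. In particular D1 implies D2.

\begin{proof}
Choose $\tau$ as in Theorem \ref{known}, and let $\mu$ be its image under $\pi$. Then $\mu\in\V(L)$, so $\tau(E)=\mu(\{0\})=0$, and hence $\Lambda=\Lambda_\mu$.
\end{proof}

For $d=2$ the arguments in (1) and (2) are those of \cite{CSS}.

(3) What has to be proved is that $\mu\mapsto\Lambda_\mu$ is injective. In the algebra of \cite{PV} the bounded elements separate the points of $\R^d$, so a positive functional on it determines the measure. The bounded elements of $B$ are constant on each line through $0$, and different measures can have the same integrals on all of $B$; see Example \ref{line}. We show that whenever this happens, there is a third measure with the same polynomial moments and an atom at $0$.

(4) The origin can be moved. Let $B_a$ be the algebra defined like $B$, with $x-a$ in place of $x$. A measure has at most countably many atoms. So by Theorem \ref{main}, $L$ is determinate iff its positive extension to $B_a$ is unique for some $a\in\R^d$, and this is then the case for all but countably many $a$.
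\end{rem}

Section 2 contains the construction of the atom, in Proposition \ref{atom}, and the density theorem, Corollary \ref{dense}. Theorems \ref{main} and \ref{homeo} are proved in Section 3, where we also treat measures with prescribed support. The examples in Section 4 show the role of the hypotheses, and include the counterexample for matrices.

\section{Producing an atom}

We begin on the line. Let $\sigma$ be a signed measure on $\R$, with total variation $|\sigma|$, and put
$$F_\sigma(z)=\int\frac{d\sigma(t)}{t-z}\quad(\operatorname{Im}z>0),\qquad c(\sigma)=\sup_{y>0}\,y\,|F_\sigma(iy)|.$$
The two devices in the next proof, the Cauchy transform of an annihilating measure and the reflection of zeros, are classical in weighted polynomial approximation; see \cite[Chapter VI]{Ko}. We need the explicit constant, because it will be integrated over a family of lines.

\begin{lemma}\label{one}
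Suppose $\sigma\ne0$ and $\int t^k\,d\sigma=0$ for all $k\ge0$. Then $c(\sigma)>0$, and
$$c(\sigma)\,|p(0)|\le\int|p|\,d|\sigma|\qquad\text{for all }p\in\R[t].$$
\end{lemma}

\begin{proof}
If $c(\sigma)=0$, the holomorphic function $F_\sigma$ vanishes on the positive imaginary axis, hence identically. Since $\sigma$ is real, the Stieltjes inversion formula then gives $\sigma=0$.

Let $p\ne0$. Factor $p$ over $\C$, and let $\tilde p$ be the polynomial obtained by replacing each zero in the upper half-plane by its conjugate. Then $|\tilde p|=|p|$ on $\R$. For $y>0$ and $\operatorname{Im}a\le0$ we have $|iy-a|\ge|a|$, so $|\tilde p(iy)|\ge|\tilde p(0)|=|p(0)|$. The quotient $(\tilde p(t)-\tilde p(iy))/(t-iy)$ is a polynomial in $t$, so its integral against $\sigma$ is zero. Hence
$$|p(0)|\,|F_\sigma(iy)|\le|\tilde p(iy)F_\sigma(iy)|=\left|\int\frac{\tilde p(t)}{t-iy}\,d\sigma(t)\right|\le\frac1y\int|p|\,d|\sigma|.\qedhere$$
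\end{proof}

We now decompose a measure along the fibres of the bounded functions $u_{ij}$, which are the lines through $0$. Decomposing along bounded functions is the idea behind Schm\"udgen's fibre theorem \cite{S2}; see also \cite{N,S3}. All these lines pass through the same point, so the inequalities on the individual lines can be added up.

\begin{prop}\label{bound}
Let $N\ge0$, and let $\sigma\ne0$ be a signed measure on $X$ with $\int f\,d\sigma=0$ for all $f\in|x|^{2N}B$. Then there is $c>0$ such that
\begin{itemize}
\item[(1)] $c\,|p(0)|\le\int|p|\,|x|^{2N}d|\sigma|$ for all $p\in A$;
\item[(2)] $c\,p(0)\le\int p\,d|\sigma|$ for all $p\in A$ which are nonnegative on $\R^d$.
\end{itemize}
\end{prop}

\begin{proof}
Let $S$ be the set of unit vectors whose first nonzero coordinate is positive. The maps
$$S\times(\R\setminus\{0\})\to X,\ \ (v,t)\mapsto tv,\qquad\text{and}\qquad S\to\PP,\ \ v\mapsto vv^T,$$
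are Borel isomorphisms. Let $\nu$ be the image of $|\sigma|$ on $S$. It is nonzero. By the disintegration theorem \cite[Theorems 6.3 and 6.4]{Ka} there are Borel probability measures $\lambda_v$ on $\R\setminus\{0\}$, depending measurably on $v\in S$, such that
\begin{equation}\label{dis}
\int_X f\,d|\sigma|=\int_S\int f(tv)\,d\lambda_v(t)\,d\nu(v)
\end{equation}
for every Borel function $f$ which is nonnegative or $|\sigma|$-integrable. Taking $f=|x|^k$, we see that $\int|t|^kd\lambda_v$ is a $\nu$-integrable function of $v$ for each $k$. After discarding a $\nu$-null Borel set, all $\lambda_v$ have finite moments.

Write $\sigma=h|\sigma|$ with a Borel function $h\colon X\to\{1,-1\}$, and put
$$d\sigma_v(t)=t^{2N}h(tv)\,d\lambda_v(t),\qquad s_k(v)=\int t^k\,d\sigma_v(t).$$
Then $|\sigma_v|=t^{2N}\lambda_v$, which is nonzero because $\lambda_v$ lives on $\R\setminus\{0\}$. Also $s_k\in L^1(\nu)$.

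We claim that $s_k=0$ almost everywhere. Let $g$ be a polynomial in the entries of a $d\times d$ matrix, and let $1\le i\le d$. The function $|x|^{2N}x_i^k\,g(u)$ lies in $|x|^{2N}B$, and its value at $tv$ is $t^{2N+k}v_i^k\,g(vv^T)$. By the hypothesis and \eqref{dis},
$$\int_S g(vv^T)\,v_i^k\,s_k(v)\,d\nu(v)=0.$$
Polynomials are uniformly dense in $C(\PP)$, so the image of $v_i^ks_k\nu$ on $\PP$ is zero. As $v\mapsto vv^T$ is a Borel isomorphism, $v_i^ks_k(v)=0$ for almost all $v$. This holds for every $i$, and $v\ne0$, which proves the claim.

So Lemma \ref{one} applies to $\sigma_v$ for almost all $v$. For these $v$ we have $c(\sigma_v)>0$ and
\begin{equation}\label{fibre}
c(\sigma_v)\,|q(0)|\le\int|q(t)|\,t^{2N}d\lambda_v(t)\qquad\text{for all }q\in\R[t].
\end{equation}
The function $v\mapsto c(\sigma_v)$ is measurable, since the supremum defining it may be taken over rational $y$. Apply \eqref{fibre} to $q(t)=p(tv)$ and integrate over $v$. This gives (1) with the constant $c_1=\int c(\sigma_v)\,d\nu>0$.

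For (2), put $b(v)=\int t^{4N}d\lambda_v$, so that $0<b(v)<\infty$. By \eqref{fibre} and the Cauchy--Schwarz inequality,
$$\frac{c(\sigma_v)^2}{b(v)}\,q(0)^2\le\int q^2\,d\lambda_v\qquad\text{for all }q\in\R[t].$$
If $p\ge0$ on $\R^d$, then $p(tv)$ is a sum of squares in $\R[t]$. Therefore
$$\frac{c(\sigma_v)^2}{b(v)}\,p(0)\le\int p(tv)\,d\lambda_v(t).$$
Integrating over $v$ gives (2) with the constant $c_2=\int c(\sigma_v)^2b(v)^{-1}d\nu>0$. The case $p=1$ shows that $c_1$ and $c_2$ are finite. Take $c=\min(c_1,c_2)$.
\end{proof}

To turn these inequalities into a measure we use Haviland's theorem \cite{H}: if $K\subseteq\R^n$ is closed, and a linear functional on $\R[x_1,\dots,x_n]$ is nonnegative on all polynomials which are nonnegative on $K$, then it is represented by a measure supported in $K$.

\begin{prop}\label{atom}
Let $\mu_1\ne\mu_2$ be elements of $\V(L)$ without an atom at $0$, and suppose $\Lambda_{\mu_1}=\Lambda_{\mu_2}$ on $|x|^{2N}B$.
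\begin{itemize}
\item[(1)] Some $\mu\in\V(L)$ has an atom at $0$.
\item[(2)] If $N=0$ and $\mu_1,\mu_2$ are supported in a closed set $K$, then $\mu$ can be chosen with support in $K\cup\{0\}$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\sigma=\frac12(\mu_1-\mu_2)$, and take $c$ from Proposition \ref{bound}. Note that $|\sigma|\le\frac12(\mu_1+\mu_2)$. Define $L'(p)=L(p)-c\,p(0)$.

If $p\ge0$ on $\R^d$, then $L(p)\ge\int p\,d|\sigma|\ge c\,p(0)$ by Proposition \ref{bound}(2). By Haviland's theorem $L'$ has a representing measure $\mu'$, and $\mu=\mu'+c\,\delta_0$ lies in $\V(L)$. This proves (1).

In the situation of (2), let $p\ge0$ on $K$. Then $L(p)\ge\int|p|\,d|\sigma|\ge c\,p(0)$ by Proposition \ref{bound}(1). So $\mu'$ can be chosen with support in $K$.
\end{proof}

Proposition \ref{bound} also has a consequence for approximation. On the line it is classical that the polynomials are dense in $L^s(\mu)$ unless the point evaluations are bounded. The following is a version of this in several variables.

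\begin{crl}\label{dense}
Let $\mu$ be a measure on $\R^d$ and $1\le s<\infty$. If the functional $p\mapsto p(0)$ on $A$ is not bounded for the norm of $L^s(\mu)$, then $\mu(\{0\})=0$ and $B$ is dense in $L^s(\mu)$.
\end{crl}

\begin{proof}
An atom at $0$ would make the functional bounded. If $B$ is not dense, there is a nonzero real $h\in L^{s'}(\mu)$, with $1/s+1/s'=1$, such that $\sigma=h\mu$ annihilates $B$. Proposition \ref{bound}(1) with $N=0$ and H\"older's inequality give $c\,|p(0)|\le\|h\|_{s'}\|p\|_s$ for all $p\in A$, a contradiction.
\end{proof}

For $s=2$ the hypothesis says that $\inf\{L(p^2)\mid p\in A,\ p(0)=1\}=0$. It depends only on the moments. When it holds, $B$ is dense in $L^2(\mu)$ for every $\mu\in\V(L)$, whether or not $L$ is determinate.

\section{Comparing measures and extensions}

We first record that the elements of $B$ are dominated by polynomials.

\begin{lemma}\label{dom}
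For each $f\in B$ there is $q\in A$ with $q+f\in\sum B^2$ and $q-f\in\sum B^2$.
\end{lemma}

\begin{proof}
It suffices to treat $f=ag$, where $a\in A$ and $g$ is a monomial in the $u_{ij}$. Since $\sum_{i,j}u_{ij}^2=1$, each $1-u_{ij}^2$ is a sum of squares. The identity $1-g_1^2g_2^2=(1-g_1^2)+g_1^2(1-g_2^2)$ and induction give $1-g^2\in\sum B^2$. Finally,
$$\tfrac12(a^2+1)\pm ag=\tfrac12(a\pm g)^2+\tfrac12(1-g^2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{homeo}]
Part (1) follows from Proposition \ref{atom}(1). By part (1) and Remark \ref{rk}(2), the affine map $\mu\mapsto\Lambda_\mu$ is a bijection. As $\E(L)$ is Hausdorff, it remains to show that $\V(L)$ is compact and that the map is continuous.

Let $\chi_R\colon\R^d\to[0,1]$ be continuous, with compact support, and equal to $1$ for $|x|\le R$. For $f\in B$ choose $q$ as in Lemma \ref{dom}. Then
\begin{equation}\label{tail}
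\int|f|\,(1-\chi_R)\,d\mu\le R^{-2}L(|x|^2q)\qquad\text{for all }\mu\in\V(L).
\end{equation}
For $f=1$ this shows that $\V(L)$ is tight, and for $f\in A$ it shows that $\V(L)$ is weakly closed. So $\V(L)$ is compact and metrizable, by Prokhorov's theorem.

Suppose $\mu_n\to\mu$ in $\V(L)$, and let $f\in B$. The function $f\chi_R$, with any value assigned at $0$, is bounded, and it is continuous outside the $\mu$-null set $\{0\}$. By the portmanteau theorem, $\int f\chi_R\,d\mu_n\to\int f\chi_R\,d\mu$. Together with \eqref{tail} this gives $\Lambda_{\mu_n}(f)\to\Lambda_\mu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
D1 $\Rightarrow$ D2 is Remark \ref{rk}(2), and D2 $\Rightarrow$ D3 holds with $w=u_{11}$ and $N=0$.

Assume D3. By Remark \ref{rk}(1), D0 holds. If $\mu_1,\mu_2\in\V(L)$, then $\Lambda_{\mu_1}$ and $\Lambda_{\mu_2}$ belong to $\E(L)$, so they agree on $|x|^{2N}B$. By Theorem \ref{homeo}(1), $\mu_1=\mu_2$. This is D1.

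For D2 $\Leftrightarrow$ D4 we use the extension argument of M. Riesz. Put
$$\rho(f)=\inf\Big\{L(q)\ \Big|\ q\in A,\ q-f\in\sum B^2\Big\},\qquad f\in B.$$
We have $\rho(f)<\infty$ by Lemma \ref{dom}, and $\Lambda\le\rho$ for each $\Lambda$ in the nonempty set $\E(L)$. So $\rho$ is a real valued sublinear functional. It equals $L$ on $A$ and is nonpositive on $-\sum B^2$. Hence $\E(L)$ is exactly the set of linear functionals $\Lambda\le\rho$. By the Hahn--Banach theorem, the largest and smallest values of $\Lambda(f)$ for $\Lambda\in\E(L)$ are $\rho(f)$ and $-\rho(-f)$. Thus D2 holds iff $\rho(f)+\rho(-f)=0$ for all $f\in B$, and this is D4.
\end{proof}

Next we prescribe the support. Let $K\subseteq\R^d$ be closed. Write $\V_K(L)$ for the set of $\mu\in\V(L)$ supported in $K$. Write $\E_K(L)$ for the set of linear extensions of $L$ to $B$ which are nonnegative on every $f\in B$ with $f\ge0$ on $\pi^{-1}(K)$. By Theorem \ref{known}, $\E_{\R^d}(L)=\E(L)$.

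\begin{prop}\label{support}
Suppose $0\in K$ and $\V_K(L)\ne\emptyset$.
\begin{itemize}
\item[(1)] If no element of $\V_K(L)$ has an atom at $0$, then $\mu\mapsto\Lambda_\mu$ is a bijection of $\V_K(L)$ onto $\E_K(L)$.
\item[(2)] $\E_K(L)$ has exactly one element iff $\V_K(L)$ consists of a single measure, and this measure has no atom at $0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) The map is injective by Proposition \ref{atom}(2), since $K\cup\{0\}=K$. Let $\Lambda\in\E_K(L)$. Haviland's theorem for the closed set $\pi^{-1}(K)\subseteq\R^{d+d^2}$ gives a measure $\tau$ on $\pi^{-1}(K)$ representing $\Lambda$. Its image $\mu$ under $\pi$ lies in $\V_K(L)$. So $\tau(E)=0$ and $\Lambda=\Lambda_\mu$.

(2) If some $\mu\in\V_K(L)$ has an atom at $0$, then the functionals in Remark \ref{rk}(1) lie in $\E_K(L)$, because $E\subseteq\pi^{-1}(K)$, and they do not all agree at $u_{11}$. Then both sides of (2) are false. Otherwise (1) applies.
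\end{proof}

\section{Examples}

All the examples use the log-normal measure of Stieltjes \cite{St} on $(0,\infty)$,
$$d\beta(t)=\pi^{-1/2}\,t^{-1}e^{-(\log t)^2}dt.$$
Substituting $s=\log t$ and completing the square gives
$$\int t^n\,d\beta=e^{n^2/4},\qquad\int t^n\sin(2\pi j\log t)\,d\beta=0\qquad(n,j\in\mathbb Z).$$
So the two measures $\beta_\pm=(1\pm\sin(2\pi\log t))\beta$ have the same moments as $\beta$, including those of negative order. We take $d=2$.

\subsection{}\label{line} Place $\beta_+$ and $\beta_-$ on the $x_1$-axis. Each $f\in B$ restricts to a polynomial on the punctured axis, so $\Lambda_{\beta_+}=\Lambda_{\beta_-}$. Thus Theorem \ref{homeo}(1) needs D0 for all representing measures, and not only for the two which are compared.

Let $L$ be the moment functional of $\beta_\pm$. As $L(x_2^2)=0$, a measure on $Y$ which represents an element of $\E(L)$ is carried by the union of $E$ and the punctured axis. On this set each element of $|x|^2B$ coincides with a polynomial in $x_1$. So all positive extensions of $L$ agree on $|x|^2B$, although $L$ is indeterminate. The condition on $w$ in D3 therefore cannot be omitted.

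\subsection{} Now place $\beta_\pm$ on the line $x_2=1$. Every representing measure is carried by this line, so D0 holds. The element $w=(1-x_2)u_{11}$ vanishes on the line and is nonconstant on $E$. By Remark \ref{rk}(2), all positive extensions vanish at $w$. So the condition on $|x|^{2N}B$ in D3 cannot be omitted either.

\subsection{} Let $\alpha$ be the standard Gaussian measure on $\R$, and let $L$ be the moment functional of $\alpha\otimes\beta$. Products of this kind are studied in \cite[Section 4]{CSS}. The support is a half-plane, so the result of \cite{CSS} for curves does not apply. Since $\alpha$ is determinate, it is the first marginal of every $\mu\in\V(L)$, and D0 holds. The set $\V(L)$ contains the linearly independent measures $\alpha\otimes(1+\sin(2\pi j\log t))\beta$, $j\ge1$. By Theorem \ref{homeo}, $\E(L)$ is affinely homeomorphic to $\V(L)$, and in particular has infinite dimension.

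\subsection{} Proposition \ref{support} requires $0\in K$. Let $K=[1,\infty)\times\{0\}$, and translate the measures of Example \ref{line} by $(1,0)$. They become two different elements of $\V_K(L)$, for their common moment functional $L$. The functions $u_{ij}$ are constant on $\pi^{-1}(K)$, so $\E_K(L)$ has only one element.

\subsection{}\label{matrix} Finally we show that D2 does not imply determinacy for $2\times2$ matrices. Put
$$\varphi(t)=\sum_{n\ge1}e^{-n^3}t^{-n},\qquad t>0.$$
The norm of $t^n$ in $L^2(\beta)$ is $e^{n^2/2}$, so the series for $t^k\varphi$ converges in $L^2(\beta)$ for every integer $k$. By monotone convergence, $\beta_+$ and $\beta_-$ give the same finite integrals to $t^k$, $t^k\varphi$ and $t^k\varphi^2$. Hence the two different positive semidefinite matrix measures
$$M_\pm=\begin{pmatrix}1&\varphi\\ \varphi&\varphi^2\end{pmatrix}\beta_\pm$$
on the $x_1$-axis define the same matrix of functionals $(L_{ij})$ on $A$.

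A positive extension of $(L_{ij})$ is a matrix $(\Lambda_{ij})$ of linear functionals on $B\otimes\C$, extending the $L_{ij}$, for which
$$\langle f,g\rangle=\sum_{i,j=1}^2\Lambda_{ij}(f_i\bar g_j)$$
is a positive semidefinite form on the space of pairs $f=(f_1,f_2)$ of elements of $B\otimes\C$. Integration against $M_+$ gives such an extension. We claim that there is no other.

Let $H$ be the closure of $t\,\R[t]+t\,\R[t]\,\varphi$ in $L^2(\beta)$. We show first that $t^{-r}\in H$ for all integers $r$. This is clear for $r<0$. Let $r\ge0$, and suppose it is known for all smaller integers. For $k\ge1$, subtract from $t^k\varphi\in H$ the terms with $n<k+r$, and multiply by $e^{(k+r)^3}$. This gives
$$t^{-r}+\sum_{l\ge1}e^{(k+r)^3-(k+r+l)^3}\,t^{-r-l}\in H.$$
Since $(k+r+l)^3-(k+r)^3\ge k+l^3$, the norm of the sum is at most
$$e^{-k}\sum_{l\ge1}e^{-l^3+(r+l)^2/2},$$
which tends to $0$ as $k\to\infty$. So $t^{-r}\in H$. In particular $1\in H$ and $\varphi\in H$.

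Now let $(\Lambda_{ij})$ be any positive extension, with seminorm $\|f\|=\langle f,f\rangle^{1/2}$. Multiplication by an element of $B$ is symmetric for this form, so by the Cauchy--Schwarz inequality the null vectors form a submodule. Multiplication by each $u_{ij}$ is a contraction, because $\sum u_{ij}^2=1$. For a pair $p=(p_1,p_2)$ of real polynomials in $x_1$ we have
$$\|p\|^2=\int(p_1+p_2\varphi)^2\,d\beta,\qquad\|x_2\,p\|=0.$$
As $1,\varphi\in H$, both $e_1=(1,0)$ and $e_2=(0,1)$ are limits of vectors of the form $x_1p$. The identities $x_1u_{12}=x_2u_{11}$ and $x_1u_{22}=x_2u_{12}$ show that $u_{12}\,x_1p$ and $u_{22}\,x_1p$ are null vectors. Passing to the limit, $u_{12}e_i$ and $u_{22}e_i$ are null vectors for $i=1,2$. Therefore $\Lambda_{ij}(f)=\langle fe_i,e_j\rangle$ vanishes for all $f\in Bu_{12}+Bu_{22}$. Since $u_{11}=1-u_{22}$, we have $B=A+Bu_{12}+Bu_{22}$. So $(\Lambda_{ij})$ is determined by $(L_{ij})$, as claimed.

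\begin{thebibliography}{99}

\bibitem{BCJ} C. Berg, J. P. R. Christensen, C. U. Jensen, A remark on the multidimensional moment problem, \textit{Math. Ann.} 243 (1979), 163--169.

\bibitem{CSS} D. Cicho\'n, J. Stochel, F. H. Szafraniec, The complex moment problem: determinacy and extendibility, \textit{Math. Scand.} 124 (2019), 263--288; arXiv:1803.03066.

\bibitem{H} E. K. Haviland, On the momentum problem for distribution functions in more than one dimension II, \textit{Amer. J. Math.} 58 (1936), 164--168.

\bibitem{Ka} O. Kallenberg, \textit{Foundations of modern probability}, second edition, Springer, 2002.

\bibitem{Ko} P. Koosis, \textit{The logarithmic integral I}, Cambridge University Press, 1988.

\bibitem{N} T. Netzer, An elementary proof of Schm\"udgen's theorem on the moment problem of closed semi-algebraic sets, \textit{Proc. Amer. Math. Soc.} 136 (2008), 529--537.

\bibitem{PV} M. Putinar, F.-H. Vasilescu, Solving moment problems by dimensional extension, \textit{Ann. of Math.} (2) 149 (1999), 1087--1107.

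\bibitem{S1} K. Schm\"udgen, An example of a positive polynomial which is not a sum of squares of polynomials. A positive, but not strongly positive functional, \textit{Math. Nachr.} 88 (1979), 385--390.

\bibitem{S2} K. Schm\"udgen, On the moment problem of closed semi-algebraic sets, \textit{J. Reine Angew. Math.} 558 (2003), 225--234.

\bibitem{S3} K. Schm\"udgen, A general fibre theorem for moment problems and some applications, \textit{Israel J. Math.} 218 (2017), 43--66; arXiv:1502.00825.

\bibitem{ST} J. A. Shohat, J. D. Tamarkin, \textit{The problem of moments}, American Mathematical Society, 1943.

\bibitem{St} T. J. Stieltjes, Recherches sur les fractions continues, \textit{Ann. Fac. Sci. Toulouse} 8 (1894), J1--J122.

\bibitem{SS} J. Stochel, F. H. Szafraniec, The complex moment problem and subnormality: a polar decomposition approach, \textit{J. Funct. Anal.} 159 (1998), 432--491.

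\end{thebibliography}

\end{document}
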